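\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Db}{\Delta\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Large deviations of energy transfer\\[1mm] in non-equilibrium conformal field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
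\end{center}

\vspace{0.6cm}
We study the energy transferred across a smooth temperature kink in a unitary conformal field theory. Bernard and Doyon found the large-time limit of its cumulants, and Gaw\c{e}dzki and Koz{\l}owski that of its Fourier transform. We ask whether the probabilities themselves obey a large deviation principle with the corresponding rate function. For every kink they do so between minus and plus the mean current. For compactly supported kinks, which are those treated by Gaw\c{e}dzki and Koz{\l}owski, they do not outside this window: we prove a large deviation principle on the whole line with a different rate function, which vanishes above the mean. For an explicit family of analytic kinks we prove the Bernard--Doyon principle on the whole line. These results come with an exact description, at every time and for every kink, of the interval on which the moment generating function is finite. It is given by the univalent continuation of a diffeomorphism of the line to a strip.

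\section{Introduction}\label{sectintro}

When two critical one-dimensional systems at inverse temperatures $\beta_l<\beta_r$ are put in contact, a steady flow of energy sets in. Bernard and Doyon \cite{BD1,BD2} described this steady state in conformal field theory (CFT), and found that the scaled cumulants of the transferred energy are generated by
\beq\label{BDformula}
\frac{\pi c}{12}\Big(\frac1{\beta_l-i\lambda}-\frac1{\beta_l}+\frac1{\beta_r+i\lambda}-\frac1{\beta_r}\Big),
\eeq
where $c$ is the central charge. In \cite[Proposition 6.1]{BD2} this is an identity of power series in $\lambda$, obtained with an ultraviolet regularization. The Legendre transform of \eqref{BDformula} is commonly taken to be the rate at which the probability of an atypical transfer decays.

The subject has since been put on a rigorous footing. Hollands and Longo \cite{HL} constructed the steady states with operator algebras. Gaw\c{e}dzki, Langmann and Moosavi \cite{GLM} replaced the sharp contact by a smooth profile $\beta(x)$. For profiles that are constant outside a bounded interval, Gaw\c{e}dzki and Koz{\l}owski \cite{GK1} defined the law of the transfer by a two-time measurement and expressed its Fourier transform through conformal welding, building on work of Fewster and Hollands \cite{FH2}. In \cite{GK2} they proved that $t^{-1}$ times the logarithm of this Fourier transform converges to \eqref{BDformula} for real $\lambda$. They present this as a large deviation principle whose rate function is to be found by Legendre transformation. To our knowledge it is the strongest result available.

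Convergence for real $\lambda$ does not, however, control exponentially small probabilities. That requires imaginary $\lambda$, where the generating function need not even be finite. In this paper we find where it is finite, compute its limit there, and derive the large deviations. The limit theorem of \cite{GK2} is not in question, but the Legendre transform of that limit turns out not to be the rate function for any of the profiles considered there. It is the rate function for suitable analytic profiles.

The role of ultraviolet regularity has precedents. Benoist, Panati and Raqu\'epas \cite{BPR} showed that it governs the tails of two-time heat statistics. Fewster and Ford \cite{FF} found slower than exponential tails for stress tensors averaged with compactly supported functions. Rate functions that acquire linear pieces because of boundary terms are familiar in classical systems, see for instance \cite{JPS}. As for the method, the welding identity for real $\lambda$ is that of \cite{FH2,GK1}, and the picture of sewn surfaces goes back to Segal \cite{Segal}. We add the continuation to imaginary $\lambda$, the univalence criterion, and a lower bound on probabilities in the region where exponential tilting is unavailable.

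Section \ref{sectresults} states the results and Section \ref{sectheur} explains them heuristically. Section \ref{sectframe} defines the law of the transfer. Sections \ref{sectweld} and \ref{sectdomain} compute its generating function and find its domain, and Section \ref{sectldp} derives the large deviations. Classical facts from complex analysis are collected in the appendix and cited as (A1)--(A5).

\section{Overview of results}\label{sectresults}

We set $\hbar=k_B=v_f=1$ and fix any unitary central charge $c>0$. A \emph{kink} is a smooth positive function $\beta$ on $\R$ such that $\beta'$ is a Schwartz function and
\[
0<\beta_l:=\beta(-\infty)<\beta_r:=\beta(+\infty),\qquad \Db:=\beta_r-\beta_l .
\]
The protocol is that of \cite{GK1}. The system starts in the state formally given by $e^{-G}$, where $G$ is the integral of the energy density against $\beta(x)$, and evolves with the homogeneous hamiltonian. One measures $G$ at times $0$ and $t>0$. Since $dG/dt$ is the energy current integrated against $\beta'$, the difference of the outcomes is written $\Db\,\cE_t$, and $\cE_t$ is the energy transferred across the kink. Its law is defined precisely in Section \ref{sectframe}.

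For real $\alpha$ let
\[
\cZ_t(\alpha):=\EE\big[e^{-\alpha\Db\,\cE_t}\big]\in(0,\infty].
\]
Put $a_{\max}:=\beta_l/\Db$. With $i\lambda=-\alpha\Db$, formula \eqref{BDformula} becomes
\[
F(\alpha):=\frac{\pi c}{12}\Big(\frac1{\beta_l+\alpha\Db}-\frac1{\beta_l}+\frac1{\beta_r-\alpha\Db}-\frac1{\beta_r}\Big),\qquad -a_{\max}<\alpha<1+a_{\max},
\]
and we set $F=+\infty$ elsewhere. The mean current and the Bernard--Doyon rate function are
\[
J:=\frac{\pi c}{12}\big(\beta_l^{-2}-\beta_r^{-2}\big),\qquad I_{\rm BD}(j):=\sup_{\alpha\in\R}\big(-\alpha\Db\,j-F(\alpha)\big).
\]
We say that $\cE_t/t$ satisfies the large deviation principle (LDP) with rate $I$ if
\[
\limsup_{t\to\infty}t^{-1}\log\PP(\cE_t/t\in C)\le-\inf_C I,\qquad
\liminf_{t\to\infty}t^{-1}\log\PP(\cE_t/t\in O)\ge-\inf_O I
\]
for all closed $C\subset\R$ and open $O\subset\R$.

The geometric data are the strips $\St_a:=\{z:|\im z|<a/2\}$ and the diffeomorphisms
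\[
\phi_{\pm t}(s):=h\big(h^{-1}(s)\pm t\big),\qquad h(x):=\int_0^x\frac{dx'}{\beta(x')} .
\]
A diffeomorphism of $\R$ has \emph{property} $(U_a)$ if it extends to a univalent holomorphic map from $\St_a$ into $\St_{1+a}$. Property $(U_0)$ is empty. Define
\[
a_t:=\sup\{a\ge0:\ \phi_t\text{ and }\phi_{-t}\text{ have }(U_a)\},\qquad a_*:=\liminf_{t\to\infty}a_t .
\]

\begin{theo}\label{theoA}
Let $\beta$ be any kink.
\begin{enumerate}
\item[(1)] For every $t>0$ we have $\cZ_t(\alpha)=\cZ_t(1-\alpha)$. This function is finite on $[0,1]\cup(-a_t,1+a_t)$ and infinite outside $[-a_t,1+a_t]$.
\item[(2)] We have $\limsup_{t\to\infty}a_t\le a_{\max}$, and $t^{-1}\log\cZ_t(\alpha)\to F(\alpha)$ on $[0,1]\cup(-a_*,1+a_*)$.
\item[(3)] If $j=-F'(\alpha)/\Db$ with $-a_*<\alpha<1+a_*$, and in particular if $|j|<J$, then
\[
\lim_{\ep\to0}\liminf_{t\to\infty}t^{-1}\log\PP(|\cE_t/t-j|<\ep)=\lim_{\ep\to0}\limsup_{t\to\infty}t^{-1}\log\PP(|\cE_t/t-j|<\ep)=-I_{\rm BD}(j).
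\]
\end{enumerate}
\end{theo}

The next result covers all the kinks of \cite{GK1,GK2}. It shows that the window $[-J,J]$ cannot be enlarged in general.

\begin{theo}\label{theoB}
Let $\beta$ be a kink that is constant on at least one half-line. Then $\cZ_t(\alpha)=\infty$ for all $t>0$ and $\alpha\notin[0,1]$, and $\cE_t/t$ satisfies the LDP with rate
\[
I(j)=\begin{cases}\Db\,|j|, & j\le-J,\\ I_{\rm BD}(j), & -J\le j\le J,\\ 0, & j\ge J.\end{cases}
\]
In particular $I(j)<I_{\rm BD}(j)$ whenever $|j|>J$.
\end{theo}

The full Bernard--Doyon prediction is nevertheless realized by fixed, time-independent kinks.

\begin{theo}\label{theoC}
We have $t^{-1}\log\cZ_t(\alpha)\to F(\alpha)$ for all real $\alpha$ if and only if $a_*=a_{\max}$. In that case $\cE_t/t$ satisfies the LDP with rate $I_{\rm BD}$. This happens for the kinks defined by $\beta(X(s))=X'(s)$, where
\beq\label{logistic}
X(s)=\beta_l\,s+\ell\,\Db\,\log\big(1+e^{s/\ell}\big),\qquad \ell\ge\frac{\beta_r}{\pi\Db}.
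\eeq
\end{theo}

\section{Heuristics: adding and removing strips}\label{sectheur}

This section is not used in the proofs. Formally
\[
\cZ_t(\alpha)={\rm Tr}\big(e^{-(1-\alpha)G(0)}e^{-\alpha G(t)}\big)\big/\,{\rm Tr}\,e^{-G(0)} .
\]
For $0<\alpha<1$ and for each chirality, the numerator is the partition function of a cylinder sewn from two strips of heights $1-\alpha$ and $\alpha$. Over a length close to $t$ this cylinder is straight, with circumference $\beta_l+\alpha\Db$ for right-movers and $\beta_r-\alpha\Db$ for left-movers. The free energy of the straight part gives $tF(\alpha)$, whatever the shape of the kink.

For $\alpha=-a<0$ one strip has negative height and must be cut out of the other. A smooth map suffices to sew a strip on. To cut one out, the sewing map must continue univalently, with an image that fits in what is available. This is property $(U_a)$.

If the kink is constant on a half-line, no strip can be removed. Physically, the Fourier transform of $\beta'$ then decays more slowly than any exponential. A single event at the kink can create an energy of order $t$ at a cost $e^{-o(t)}$, and this is the cheapest way of exceeding the mean transfer.

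\section{The energy transfer as a spectral measure}\label{sectframe}

\subsection{The stress tensor}

Put $\gamma:=c/24\pi$ and write $\{k,x\}$ for the Schwarzian derivative. Let $\Theta(u)$, $u\in\R$, be the chiral stress tensor in the vacuum representation of the Virasoro algebra, with vacuum $\Omega$. For a smooth map $k$ with $k'>0$ set
\[
\Theta^k(x):=k'(x)^2\,\Theta(k(x))-\gamma\{k,x\}.
\]
We use the following standard facts, see \cite{FH1,FH2}. For a smooth real vector field $f$ on the circle $\R\cup\{\infty\}$, the operator $\Theta(f)$ is essentially self-adjoint on the smooth vectors of $L_0$. These are preserved by $\Theta(f)$ and by $e^{i\Theta(f)}$. If $\rho$ is the time-one flow of $f$, then $e^{i\Theta(f)}\Theta^k e^{-i\Theta(f)}=\Theta^{\rho\circ k}$. The vector $\Theta(u)\Omega$ continues holomorphically to $\im u>0$, and $\bra\Omega,\Theta(u)\Theta(u')\Omega\ket=c/8\pi^2(u-u'-i0)^4$. Finally, $\Omega$ is cyclic for the unitaries $e^{i\Theta(f)}$ with $f$ supported in any given interval (Reeh--Schlieder).

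In light-cone coordinates, left-movers see the profile $b(x)=\beta(x)$ and right-movers see $b(x)=\beta(-x)$. We treat one chirality at a time and put
\[
b_\pm:=b(\pm\infty),\quad \kappa:=b_-/b_+,\quad b_0:=b,\quad b_1:=b(\cdot-t),\quad v:=b_1-b_0 .
\]
Let $h_j$ be a primitive of $1/b_j$, and let $\phi:=h_0\circ h_1^{-1}$. Up to real translations, which play no role, $\phi(s)$ equals $\phi_t(s)$ for left-movers and $-\phi_{-t}(-s)$ for right-movers. The function $1/\phi'$ and all derivatives of $\phi$ are bounded uniformly in $t$. By the \emph{bulk} we mean the points $x$ for which both $x$ and $t-x$ are large, and their images under $h_0$ and $h_1$. There $b_0\to b_+$, $b_1\to b_-$ and $\phi'\to\kappa$.

We use three versions of the stress tensor:
\[
T:=\Theta^{\exp(2\pi h_0)},\qquad T_0:=\Theta^{\exp(2\pi\,\cdot)},\qquad T_1:=\Theta^{\exp(2\pi\phi)} .
\]
The vacuum correlations of $T$ are those of the profile state \cite{GLM}. The chiral part of $G(0)$ acts through the dilation generator $K_0:=\Theta(2\pi u\,\partial_u)$, which kills $\Omega$ and translates $T_0$. The chiral part of $G(t)-G(0)$ is $T(v)$.

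The field $T_0$ has constant mean $2\pi^2\gamma$, and the Fourier transform of its connected two-point function grows at most cubically. Hence $\|T_0(f)\Omega-\bra\Omega,T_0(f)\Omega\ket\Omega\|\le C\|f\|_{H^2}$. Changing variables, we get
\beq\label{Tbound}
\|T(f)\Omega\|,\ \|T_0(f)\Omega\|,\ \|T_1(f)\Omega\|\le C\|f\|_*,\qquad \|f\|_*:=\sum_{n=0}^3\|f^{(n)}\|_{L^1},
\eeq
uniformly in $t$. These vectors are thereby defined for all $f$ with $\|f\|_*<\infty$.

\subsection{The law of the transfer}

If $v$ has compact support, $K:=K_0+T(v)$ is a constant plus $\Theta$ of a smooth vector field on the circle. It implements the flow of $b_1\partial_x$, so that
\beq\label{cov}
e^{i\lambda K}\,T_1(s)\,e^{-i\lambda K}=T_1(s+\lambda).
\eeq
In general, let $v_R:=\theta(\cdot/R)\,v$, where $0\le\theta\le1$ is a smooth compactly supported function equal to $1$ near $0$. Put $K_R:=K_0+T(v_R)$.

\begin{lemm}\label{lemK}
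As $R\to\infty$, $e^{i\lambda K_R}$ converges strongly to a unitary group $e^{i\lambda K}$, which satisfies \eqref{cov} and $K\Omega=T(v)\Omega$.
\end{lemm}

\begin{proof}
The flows of $(b_0+v_R)\partial_x$ have derivatives bounded uniformly in $R$ over bounded times. By Duhamel's formula, the transformation law and \eqref{Tbound},
\[
\|(e^{i\lambda K_R}-e^{i\lambda K_{R'}})\Omega\|\le C\|v_R-v_{R'}\|_*
\]
for bounded $\lambda$. If $A$ is a product of unitaries $e^{iT(f)}$ with $f\in C_c^\infty$, then $e^{i\lambda K_R}Ae^{-i\lambda K_R}$ does not depend on $R$ for large $R$. The vectors $A\Omega$ are total, so we obtain strong convergence, locally uniformly in $\lambda$, together with \eqref{cov}. The last claim follows by passing to the limit in $e^{i\lambda K_R}\Omega-\Omega=i\int_0^\lambda e^{i\mu K_R}T(v_R)\Omega\,d\mu$.
\end{proof}

We regard $K$ as a random variable, distributed according to its spectral measure in $\Omega$. Its characteristic function $\bra\Omega,e^{i\lambda K}e^{-i\lambda K_0}\Omega\ket$ is the chiral factor of the two-time expectation $\bra e^{i\lambda G(t)}e^{-i\lambda G(0)}\ket$. We accordingly \emph{define} $\Db\,\cE_t$ as the sum of the two independent variables $K$ belonging to the two chiralities. Remark \ref{remGK} compares this definition with \cite{GK1}.

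For one chirality we write
\[
Z(\alpha):=\EE\big[e^{-\alpha K}\big],\qquad \Lambda(\alpha):=\frac{\pi c}{12\,b_+}\Big(\frac1{1-\alpha+\alpha\kappa}-1\Big),\qquad m:=-\Lambda'(0).
\]
The two functions $Z$ multiply to $\cZ_t$, and the two functions $\Lambda$ add up to $F$. From $K\Omega=T(v)\Omega$ we get
\beq\label{meanvar}
\EE K=\gamma\int v\,\big(2\pi^2b_0^{-2}-\{h_0,x\}\big)dx=mt+O(1),\qquad {\rm Var}\,K=O(t).
\eeq

\section{Welded cylinders and the generating function}\label{sectweld}

\subsection{The cylinders}

Let $0\le\re\alpha<1$. Consider the strips $\{-(1-\re\alpha)\le\im y\le0\}$ and $\{0\le\im s\le\re\alpha\}$. We look for maps $W$ on the first and $\tilde W$ on the second, continuous, holomorphic in the interiors, and such that
\beq\label{weld}
\tilde W(s)=W(\phi(s)),\qquad \tilde W(s+i\alpha)=W\big(\phi(s)-i(1-\alpha)\big)\qquad(s\in\R).
\eeq
We require that they induce a homeomorphism from the sewn cylinder onto $\C\setminus\{0\}$, sending the left end to $0$, with $W(0)=1$. When $\re\alpha=0$ the second strip reduces to a line.

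\begin{lemm}\label{lemweld}
Let $\phi$ be any smooth increasing diffeomorphism of $\R$ with $\phi'$ and $1/\phi'$ bounded.
\begin{enumerate}
\item[(1)] The maps $W=W_\alpha$ and $\tilde W=\tilde W_\alpha$ exist and are unique. They are smooth up to $\R$, with non-zero derivative.
\item[(2)] Suppose $\alpha_n\to\alpha$, and $\phi_n\to\phi$ in $C^1_{\rm loc}$ with $\phi_n'$ and $1/\phi_n'$ uniformly bounded. Then the maps $W$ converge locally uniformly in the open strip.
\item[(3)] At interior points, $W_\alpha(y)$ is holomorphic in $\alpha$ for $0<\re\alpha<1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\alpha=p+iq$ and $g(\xi):=\phi(\phi^{-1}(\xi)+q)-q$. Parametrize the sewn cylinder by $(\xi,\tau)\in\R\times\R/\Z$, with
\beq\label{param}
s=\phi^{-1}(\xi)+i\tau\quad(0\le\tau\le p),\qquad y=\xi+\frac{|\tau|}{1-p}\big(g(\xi)-\xi\big)+i\tau\quad(p-1\le\tau\le0).
\eeq
This respects \eqref{weld}. The functions $g-{\rm id}$, $g'$ and $1/g'$ are bounded, so both charts are bi-Lipschitz, uniformly in the situation of (2). They define a Beltrami coefficient of norm less than $1$ in the variable $\zeta=e^{2\pi(\xi+i\tau)}$. Our problem is equivalent to finding the normalized solution ${\bf W}(\zeta)$ of the Beltrami equation, so (A1) gives existence and uniqueness. In (2) the coefficients converge almost everywhere, and (A1) gives convergence.

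For smoothness, extend the sewing diffeomorphism off $\R$ so that its $\bar\partial$-derivative vanishes to infinite order on $\R$. In the resulting chart across the seam the Beltrami coefficient is smooth, hence so is the solution.

For (3) use instead the parametrization by $\R\times\R/2\Z$ given by $s=\phi^{-1}(\xi)+i\alpha\tau$ for $0\le\tau\le1$ and $y=\xi+i(1-\alpha)\tau$ for $-1\le\tau\le0$. The Beltrami coefficients are $(1-\alpha\phi')/(1+\alpha\phi')$ and $\alpha/(2-\alpha)$. By (A1), the solution at a fixed $(\xi,\tau)$ is holomorphic in $\alpha$. So is $W_\alpha(y)$ at fixed $y$, by Cauchy's formula over a small loop that is fixed in the $(\xi,\tau)$ plane.
\end{proof}

Put $S_\alpha(y):=\{W_\alpha,y\}$. Since $W_\alpha$ is univalent, (A2) gives
\beq\label{Sbound}
|S_\alpha(y-ir)|\le6/r^2\qquad\big(y\in\R,\ 0<r\le(1-\re\alpha)/2\big).
\eeq
By (A3), the integral $\bra S_\alpha,f\ket$ of $S_\alpha f$ over $\R$ is bounded by $C\|f\|_*$, where $C$ depends only on an upper bound for $\re\alpha$. By (A3) and dominated convergence, this pairing inherits the continuity and holomorphy of Lemma \ref{lemweld}. The bound also holds, uniformly in $t$, for
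\[
\tilde S_\alpha(s):=\{W_\alpha\circ\phi,s\}=\phi'(s)^2S_\alpha(\phi(s))+\{\phi,s\}.
\]

\subsection{The generating function}

\begin{propo}\label{propoWard}
For $0\le\re\alpha<1$ the expectation $Z(\alpha)$ converges absolutely, and
\beq\label{dlogZ}
(\log Z)'(\alpha)=\gamma\int v(x)\{W_\alpha\circ h_0,x\}\,dx=\gamma\bra S_\alpha,w\ket+C_0=\gamma\bra\tilde S_\alpha,\tilde w\ket+C_1 .
\eeq
Here $w:=\phi'\circ\phi^{-1}-1$ and $\tilde w:=1-1/\phi'$, and the constants $C_j:=\gamma\int v\{h_j,x\}dx$ are bounded in $t$. Moreover, for $0\le\re\alpha<1/2$ and $\|f\|_*<\infty$,
\beq\label{ward}
\bra T_1(\bar f)\Omega,e^{-\alpha K}\Omega\ket=-\gamma Z(\alpha)\bra\tilde S_\alpha,f\ket .
\eeq
\end{propo}

\begin{proof}
First let $v$ have compact support and let $\lambda=i\alpha$ be real. We recall the argument of \cite[Section 3.1]{FH2}. The unitary $U=e^{i\lambda K}e^{-i\lambda K_0}$ implements a diffeomorphism $\rho$ that is the identity outside a compact subset of $(0,\infty)$. The functions $A(u)=\bra\Omega,\Theta(u)U\Omega\ket$ and $B(u)=\bra\Omega,U\Theta(u)\Omega\ket$ are holomorphic in the lower and upper half-planes respectively, and on the line
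\[
B=\rho'^2A\circ\rho-\gamma Z\{\rho,\cdot\}.
\]
Let $w_\mp$ be univalent maps of these half-planes that weld them into a sphere, with $w_+=w_-\circ\rho$. Then $A+\gamma Z\{w_-,\cdot\}$ and $B+\gamma Z\{w_+,\cdot\}$ form a holomorphic quadratic differential on the sphere, so they vanish.

Normalize $w_\pm$ to fix $0$ and $\infty$. They join across the negative axis into one function $w_0$. In the coordinate $y=(\log u)/2\pi$, the map $\rho$ is $y\mapsto\phi(\phi^{-1}(y-\lambda)+\lambda)$. Thus $W(y)=w_0(e^{2\pi y})$ satisfies $W(\phi(s)+\lambda-i)=W(\phi(s+\lambda))$, which is \eqref{weld}. By the chain rule for Schwarzians, $A=-\gamma Z\{w_-,\cdot\}$ is \eqref{ward}. Since $Z'(\alpha)=-\bra T(v)\Omega,e^{-\alpha K}\Omega\ket$, it also gives \eqref{dlogZ}.

For general $v$ and imaginary $\alpha$, apply this to $v_R$ and let $R\to\infty$ in \eqref{ward} and in the integrated form of \eqref{dlogZ}. This is justified by Lemma \ref{lemK}, Lemma \ref{lemweld}(2) and \eqref{Sbound}.

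Finally, $\exp\int_0^\alpha(\gamma\bra S_{\alpha'},w\ket+C_0)\,d\alpha'$ is holomorphic for $0<\re\alpha<1$ and continuous up to the imaginary axis, where it equals $Z$. By (A4), $Z$ converges and is given by this function on the whole strip. Both sides of \eqref{ward} are then holomorphic for $0<\re\alpha<1/2$ and have the same continuous boundary values on the imaginary axis, so they agree.
\end{proof}

\begin{rema}\label{remGK}
{\rm If $W=e^{2\pi\chi}$, then $\{W,y\}=\{\chi,y\}-2\pi^2\chi'^2$. With this substitution, and up to the choice of scale and orientation of the coordinate, the integral of \eqref{dlogZ} along the imaginary axis is the formula obtained in \cite{GK1}, and recalled in \cite[Section 1.2]{GK2}, as the infinite-volume limit of the two-time measurement in a box. For compactly supported $\beta'$, our $\cE_t$ is therefore the random variable studied in those papers.}
\end{rema}

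\subsection{Large times and the fluctuation relation}

\begin{propo}\label{propo01}
For $0\le\alpha<1$ we have $t^{-1}\log Z(\alpha)\to\Lambda(\alpha)$. Moreover, for all $t>0$, the law $P_t$ of $\Db\,\cE_t$ satisfies
\beq\label{fluct}
P_t(-d\sigma)=e^{-\sigma}P_t(d\sigma).
\eeq
\end{propo}

\begin{proof}
Take $h_0(0)=0$, so that $h_0(t)=t/b_++O(1)$. The $L^1$ norms of $w',w'',w'''$ and of $w-(\kappa-1){\bf 1}_{[0,h_0(t)]}$ are bounded in $t$. Fix $\alpha_1<1$ and $d=(1-\alpha_1)/2$. By (A3) and \eqref{Sbound}, uniformly for $0\le\alpha\le\alpha_1$,
\[
\bra S_\alpha,w\ket=(\kappa-1)\int_0^{h_0(t)}S_\alpha(y-id)\,dy+O(1).
\]
Recentred at points going deep into the bulk, $\phi$ converges to $s\mapsto\kappa s$. For this map the solution of \eqref{weld} is $W(y)=\exp(2\pi y/(1-\alpha+\alpha\kappa))$. By Lemma \ref{lemweld}(2), the bounded integrand above tends to $-2\pi^2/(1-\alpha+\alpha\kappa)^2$ in the bulk. Hence $t^{-1}(\log Z)'\to\Lambda'$ boundedly on $[0,\alpha_1]$, and we may integrate.

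For \eqref{fluct}, label the chiralities by $R$ and $L$. We have $b^R_j(x)=b^L_{1-j}(t-x)$, so we can choose $h_j^R(x)=-h^L_{1-j}(t-x)$. For $0<\alpha<1$, substitution in \eqref{weld} shows that, up to a common constant factor,
\[
W^R_\alpha(y)=1/\tilde W^L_{1-\alpha}(-y),\qquad\tilde W^R_\alpha(s)=1/W^L_{1-\alpha}(-s).
\]
Thus the Schwarzian of $W^R_\alpha\circ h_0^R$ at $x$ equals that of $W^L_{1-\alpha}\circ h_0^L$ at $t-x$. Since $v^R(x)=-v^L(t-x)$, equation \eqref{dlogZ} gives $(\log Z^R)'(\alpha)=-(\log Z^L)'(1-\alpha)$. So $\cZ_t(\alpha)/\cZ_t(1-\alpha)$ is constant on $(0,1)$, and it equals $1$ at $\alpha=1/2$. Uniqueness of Laplace transforms gives \eqref{fluct}.
\end{proof}

By \eqref{fluct}, $\cZ_t(\alpha)=\cZ_t(1-\alpha)$ for all real $\alpha$. It remains to study $\alpha<0$.

\section{The domain of the generating function}\label{sectdomain}

Suppose that $\phi$ has $(U_a)$ with $a>0$. It then maps the lower half of $\St_a$ into the lower half-plane. The maximum principle for bounded harmonic functions gives
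\beq\label{schwarz}
|\im\phi(s)|\le(1+1/a)\,|\im s| .
\eeq
In particular $(U_a)$ implies $(U_{a'})$ for $a'<a$. By Koebe distortion, $\phi'$ and $1/\phi'$ are bounded on each closed substrip, with bounds that do not depend on $t$.

\subsection{Univalence implies finiteness}

\begin{propo}\label{proposuff}
If $\phi$ has $(U_a)$, then $Z(\alpha)<\infty$ for $-a<\alpha\le0$. If $(U_a)$ holds along a sequence $t\to\infty$, then $\kappa a\le1+a$, and $t^{-1}\log Z(\alpha)\to\Lambda(\alpha)$ along this sequence for $-a<\alpha\le0$.
\end{propo}

\begin{proof}
\emph{The cylinders.} For $\alpha$ in a complex neighbourhood of $(-a,0]$, let $Y_\alpha$ be the region between the curves $\phi(\R+i\alpha/2)$ and $\phi(\R-i\alpha/2)-i(1-\alpha)$. Sew it by
\beq\label{weld2}
\phi(s+i\alpha/2)\sim\phi(s-i\alpha/2)-i(1-\alpha),\qquad s\in\R .
\eeq
We shall uniformize it by a map $W_\alpha$ onto $\C\setminus\{0\}$, with the left end sent to $0$. Such a map is unique up to a constant factor. For imaginary $\alpha$, the sewing \eqref{weld2} is the same as \eqref{weld}, so the notation is consistent.

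First let $\alpha_0=-2r$ be real. By \eqref{schwarz}, the curve $\Gamma_r:=\phi(\R-ir)$ lies strictly above the line $\im y=-1/2-r$. Let $D_r$ be the domain between them. Take the conformal map of $D_r$ onto the lower half-plane that sends the left end to $0$ and $\Gamma_r$ to $(0,\infty)$. Its Schwarz reflection across the line is $W_{\alpha_0}$.

Next let $\alpha=\alpha_0+\varepsilon$ with $\varepsilon$ small and complex. Choose $0<d<1/20$ with $(r+3d)/a+4d<1/2$. By \eqref{schwarz}, the image under $\phi$ of $\{-r-3d\le\im s\le-r\}$ lies above the line $\im y=-1/2-r+d$. Define $\Phi_\varepsilon:Y_{\alpha_0}\to Y_\alpha$ on three collars by
\begin{align*}
\phi(s)&\mapsto\phi(s+i\varepsilon\vartheta/2), && -r-d\le\im s\le-r,\\
y&\mapsto y+i\varepsilon\vartheta, && |\im y+1/2+r|\le d,\\
\phi(s)-i(1-\alpha_0)&\mapsto\phi(s-i\varepsilon\vartheta/2)-i(1-\alpha), && r\le\im s\le r+d .
\end{align*}
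In each collar $\vartheta$ is an affine function of $\im s$ or $\im y$ with range $[0,1]$. It equals $1$ on the upper edge of the first collar and on the lower edges of the other two. Let $\Phi_\varepsilon$ be the identity between the first two collars, and translation by $i\varepsilon$ between the last two.

This map is quasiconformal and respects \eqref{weld2}, and its Beltrami coefficient is holomorphic in $\varepsilon$. Transport the coefficient by $W_{\alpha_0}$ and let ${\bf w}_\varepsilon$ be the normalized solution given by (A1). Then $W_\alpha={\bf w}_\varepsilon\circ W_{\alpha_0}\circ\Phi_\varepsilon^{-1}$ uniformizes $Y_\alpha$. Where $\Phi_\varepsilon$ is the identity, it is jointly holomorphic in $\alpha$ and $y$. Consequently $\tilde S_\alpha(s)=\{W_\alpha\circ\phi,s\}$ is jointly holomorphic for $-r-3d<\im s<-r-d$. By (A2) it is bounded by $6/d^2$ on the line $\im s=-r-2d$.

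\emph{Finiteness.} The function $\tilde w=1-1/\phi'$ is holomorphic on $\St_a$ and bounded on closed substrips. On $\R$ it decays faster than any power of the distance to $[h_1(0),h_1(t)]$, uniformly in $t$. By the two-constants theorem the same is true on closed substrips. Hence
\[
R(\alpha):=\int_{\im s=-r-2d}\tilde S_\alpha(s)\,\tilde w(s)\,ds
\]
is holomorphic near $\alpha_0$. By Cauchy's theorem these local definitions agree, and define a holomorphic function near $(-a,0]$. For small imaginary $\alpha$, moving the contour up to $\R$ gives $R(\alpha)=\bra\tilde S_\alpha,\tilde w\ket$. By \eqref{dlogZ} and (A4), $Z$ is finite on $(-a,0]$, with $(\log Z)'=\gamma R+C_1$.

\emph{Large times.} Recentred in the bulk, $\phi$ converges to $\kappa s$ on $\R$, hence locally uniformly on $\St_a$ by Vitali's theorem. This gives $\kappa a\le1+a$. Let $\alpha=-2r$. The curve $\phi(s-ir)$ stays within a bounded distance of $\phi(s)$, so the recentred domains $D_r$ converge, in the sense of Carath\'eodory, to a straight strip of height $(1-\alpha+\alpha\kappa)/2$. The Schwarzian of a conformal map onto a half-plane does not depend on its normalization. Therefore, in the bulk,
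\[
\tilde S_\alpha\to-\frac{2\pi^2\kappa^2}{(1-\alpha+\alpha\kappa)^2},\qquad\tilde w\to1-\frac1\kappa .
\]
The interval $[h_1(0),h_1(t)]$ has length $t/b_-+O(1)$. It follows that $t^{-1}(\log Z)'\to\Lambda'$. The convergence is bounded on compact subsets of $(-a,0]$, since $d$ can be chosen uniformly there, and we may integrate.
\end{proof}

\subsection{Finiteness implies univalence}

\begin{propo}\label{proponec}
If $a>0$ and $Z(-a)<\infty$, then $\phi$ has $(U_a)$.
\end{propo}

\begin{proof}
Here $t$ is fixed. We first show that the exponential moment makes a one-point function holomorphic in a strip. We then use this to continue $\phi$ step by step.

\emph{Step 1: a domain estimate.} Let $z$ range over a compact subset of $\{-a/2<\re z<1/4\}$. Let $f$ be any real translate of a real function taken from a fixed bounded subset of $C_c^\infty(-1,1)$, and let $A=T_1(f)$. We claim that $Ae^{-zK}\Omega$ is defined, holomorphic in $z$ and uniformly bounded.

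By \eqref{cov}, $\|A^ke^{i\lambda K}\Omega\|=\|T_1(f(\cdot+\lambda))^k\Omega\|$. This is bounded by a constant $C_k$, because the correlations of $T_0$ are translation invariant and $\phi$ is uniformly smooth. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)=1$, and put $\eta_n=\chi(K-n)e^{-zK}\Omega$. Writing $\eta_n$ as a Fourier integral of $e^{i\lambda K}\Omega$ gives $\|A^k\eta_n\|\le C_k'e^{-n\re z}$. Also $\|\eta_n\|\le Ce^{-n\re z}p_n^{1/2}$, where $p_n=\PP(|K-n|\le1)$. By H\"older's inequality for the spectral measure of $A$,
\[
\|A\eta_n\|\le\|\eta_n\|^{1-1/k}\|A^k\eta_n\|^{1/k}\le C_k''\,e^{-n\re z}\,p_n^{(1-1/k)/2}.
\]
Since $Z(-a)$ and $Z(1/2)$ are finite, $p_n\le Ce^{-an}$ for $n\ge0$ and $p_n\le Ce^{-|n|/2}$ for $n<0$. For large $k$ the sum over $n$ converges uniformly, which proves the claim.

\emph{Step 2: a holomorphic one-point function.} The distribution in $s$
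\[
\bra e^{-\bar zK}\Omega,\,T_1(s)\,e^{-(\alpha-z)K}\Omega\ket
\]
is thus holomorphic in $(z,\alpha)$ when $\re z$ and $\re(\alpha-z)$ lie in $(-a/2,1/4)$. By \eqref{cov} it is annihilated by $\partial_z-i\partial_s$, which is the Cauchy--Riemann equation in $s+iz$. So it equals $Q_\alpha(s+iz)$, where $Q_\alpha(s)$ is jointly holomorphic on
\[
-a/2<\im s<1/4,\qquad-a/2<\re\alpha-\im s<1/4 .
\]
By Step 1 and the mean value property, $Q$ is bounded uniformly in $\re s$ when $(\alpha,\im s)$ ranges over a compact subset of this region.

Let $a_1$ be the supremum of the $a'$ for which $(U_{a'})$ holds. Then $(U_{a_1})$ holds. Suppose for contradiction that $a_1<a$. Let $r\in[0,a_1/2)$, or $r=0$ if $a_1=0$, and define
\[
e_r(s):=W_{-2r}(\phi(s-ir)),\qquad s\in\R .
\]
This is an increasing diffeomorphism of $\R$ onto $(0,\infty)$, and $e_0=e^{2\pi\phi}$. We claim that
\beq\label{SQ}
\{e_r,s\}=-\frac{Q_{-2r}(s-ir)}{\gamma Z(-2r)} .
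\eeq
For imaginary $\alpha$, equation \eqref{ward} says that $Q_\alpha=-\gamma Z(\alpha)\tilde S_\alpha$ on $\R$. This covers $r=0$. If $a_1>0$, the identity extends to $s$ just below the line $\im s=\re\alpha/2$, where both sides are jointly holomorphic by the proof of Proposition \ref{proposuff}. It then propagates along $\alpha\in(-a_1,0]$ by the identity theorem. Letting $s$ tend to that line gives \eqref{SQ}.

\emph{Step 3: continuation.} Let $\delta=\min((a-a_1)/4,1/8)$. By \eqref{SQ}, the Schwarzian of $e_r$ is holomorphic on $|\im s|\le\delta$, and is bounded there by a constant $M$ independent of $r$. Solving the Schwarzian differential equation, we continue $e_r$ meromorphically to this strip.

By (A2), $e_r$ is univalent on every disc of radius $\varrho=\min(\delta,\sqrt{2/M})$ centred on $\R$. It has no pole in such a disc, because poles would come in conjugate pairs. By Koebe distortion there is an absolute constant $\theta_0>0$ such that $\re e_r'>0$ on $|\im s|<\theta_0\varrho$. Hence $e_r$ is univalent on this strip, and maps its lower half into the lower half-plane.

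Now set
\[
\phi(s):=W_{-2r}^{-1}\big(e_r(s+ir)\big),\qquad-r-\theta_0\varrho<\im s<-r .
\]
This is univalent and matches $\phi$ continuously on $\im s=-r$. Its values lie in $D_r$, so they are distinct from the values taken above that line, and they satisfy $\im\phi>-1/2-r$. After reflection in $\R$ we obtain $(U_{2r+2\theta_0\varrho})$. Since $\varrho$ does not depend on $r$, choosing $r$ close to $a_1/2$ contradicts the definition of $a_1$.
\end{proof}

\section{Energy flow and its large deviations}\label{sectldp}

\subsection{General kinks and analytic kinks}

\begin{proof}[Proof of Theorem \ref{theoA}]
The product $\cZ_t$ is finite exactly when both chiral factors are. So (1) follows from Propositions \ref{propo01}, \ref{proposuff} and \ref{proponec}. For right-movers $\kappa=\beta_r/\beta_l$, and the inequality $\kappa a\le1+a$ reads $a\le a_{\max}$. So (2) follows from Propositions \ref{propo01} and \ref{proposuff} and the symmetry $\alpha\leftrightarrow1-\alpha$.

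For (3), tilt the law by $e^{-\alpha\Db\,\cE_t}/\cZ_t(\alpha)$. By (2), the scaled cumulant generating function of the tilted law converges near $0$ to $F(\alpha+\cdot)-F(\alpha)$, which is differentiable. By Chernoff's bound, the tilted law of $\cE_t/t$ concentrates at $j$. Undoing the tilt gives
\[
\PP(|\cE_t/t-j|<\ep)=\exp\big(t\,(\alpha\Db\,j+F(\alpha)+O(\ep)+o(1))\big),
\]
and $\alpha\Db\,j+F(\alpha)=-I_{\rm BD}(j)$. Finally $-F'(0)/\Db=J$ and $-F'(1)/\Db=-J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
If $a_*<a_{\max}$ and $-a_{\max}<\alpha<-a_*$, then $\cZ_t(\alpha)=\infty$ along a sequence $t\to\infty$, while $F(\alpha)$ is finite. If $a_*=a_{\max}$, we have convergence on the open interval where $F$ is finite. As $F$ diverges at its endpoints, convexity forces the limit $+\infty$ at all other $\alpha$. The function $F$ is lower semicontinuous, essentially smooth and finite near $0$, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the LDP.

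Now take \eqref{logistic}. We have $X'(s)=\beta_l+\Db/(1+e^{-s/\ell})$, so $\beta$ is a kink and $h^{-1}$ is a translate of $X$. Put $a=a_{\max}$, so that $1+a=\beta_r/\Db\le\pi\ell$. On $\St_{1+a}$ we have $\re e^{-s/\ell}>0$, and therefore $\beta_l<\re X'<\beta_r$. Thus $X$ is univalent on $\St_{1+a}$, is proper on closed substrips, and satisfies
\[
\beta_l|\im s|\le|\im X(s)|\le\beta_r|\im s| .
\]
Since $a\beta_r=(1+a)\beta_l$, it follows that
\[
X(\St_a)\pm t\ \subset\ \St_{a\beta_r}=\St_{(1+a)\beta_l}\ \subset\ X(\St_{1+a}).
\]
So $X^{-1}(X\pm t)$ has $(U_a)$ for every $t$, and $a_*=a_{\max}$.
\end{proof}

\subsection{Kinks that are constant on a half-line}

Above the mean there is now no exponential moment to tilt with. We obtain the lower bound by testing the state against a high-frequency mode of the stress tensor located at the kink.

\begin{propo}\label{propoflat}
Suppose that $b=b_-$ on $(-\infty,0]$. For all $0<\ep<q$,
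\[
\lim_{t\to\infty}t^{-1}\log\PP\big(|K/t-m-q|<4\ep\big)=0 .
\]
\end{propo}

\begin{proof}
Fix $0<\alpha<1/4$, and let $f_\omega(s):=e^{-s^2-i\omega s}$.

\emph{Step 1: the limiting geometry.} Take $h_0(0)=h_1(0)=0$, and indicate the dependence on $t$ by a superscript. For $s\le t/b_-$ we have $\phi^t(s)=\phi^\infty(s):=h_0(b_-s)$, and $\phi^\infty(s)=s$ for $s\le0$. Lemma \ref{lemweld} applies to $\phi^\infty$ too. For $t\le\infty$ put
\[
N^t:=\tilde S^t_\alpha-S^t_\alpha\quad\text{on }\R .
\]
This function vanishes on $(-\infty,0]$, and $|\bra N^t,f\ket|\le C\|f\|_*$ uniformly in $t$.

The function $N^\infty$ is not identically zero. Otherwise $W^\infty\circ\phi^\infty$ and $W^\infty$ would differ on $\R$ by a M\"obius map. This map would be the identity, as one sees on $s\le0$. Since $W^\infty$ is injective, $\phi^\infty$ would be the identity, whereas its derivative tends to $\kappa\ne1$ at $+\infty$.

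Let $M(\omega):=\bra N^\infty,f_\omega\ket$. Convolving $e^{-s^2}N^\infty$ with a smooth bump supported in $[0,1]$ gives a non-zero integrable function supported in $[0,\infty)$. The Fourier transform of the bump is bounded, so (A5) yields
\[
\int\frac{\max(0,-\log|M(\omega)|)}{1+\omega^2}\,d\omega<\infty .
\]
If $|M|\le e^{-\eta t}$ held on all of $[t(q-\ep),t(q+\ep)]$, with $\eta>0$ fixed and $t$ arbitrarily large, the tails of this integral could not tend to zero. So we can choose frequencies with
\beq\label{omegat}
|\omega_t-tq|\le t\ep,\qquad|M(\omega_t)|\ge e^{-o(t)} .
\eeq

\emph{Step 2: comparison with finite $t$.} In the parametrization \eqref{param}, the Beltrami coefficients for $t$ and for $\infty$ agree on the disc $|\zeta|<e^{2\pi h_0(t)}$. So $H:={\bf W}^t\circ({\bf W}^\infty)^{-1}$ is univalent and holomorphic on the image of this disc under ${\bf W}^\infty$. By the power bounds in (A1) there are $\delta,\delta'>0$ such that, for large $t$, this image contains the disc of radius $e^{2\delta t}$ about $0$, and $|W^\infty(y)|\le e^{\delta t}$ for $\re y\le\delta't$.

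For such $y$ with $-1/4\le\im y<0$, (A2) gives
\[
\big|S_\alpha^t(y)-S_\alpha^\infty(y)\big|=\big|\{H,W^\infty(y)\}\big|\,\big|(W^\infty)'(y)\big|^2\le Ce^{-4\delta t}\,\frac{e^{2\delta t}}{|\im y|^2}.
\]
Split $f_{\omega_t}$ by a smooth cutoff placed at a small multiple of $t$. On the left part use this estimate, (A3) and $\phi^t=\phi^\infty$. On the right part use the Gaussian decay and the uniform bound on $N^t$. We find that $\bra N^t-N^\infty,f_{\omega_t}\ket$ is exponentially small in $t$. Moving the contour to $\im y=-1/4$ shows that $|\bra S_\alpha^t,f_{\omega_t}\ket|\le Ce^{-\omega_t/4}$. With \eqref{omegat} we conclude that $|\bra\tilde S^t_\alpha,f_{\omega_t}\ket|\ge e^{-o(t)}$.

Write $f=f_{\omega_t}$ and $\psi=e^{-\alpha K}\Omega$. By Jensen's inequality and \eqref{meanvar}, $Z(\alpha)\ge e^{-\alpha mt-O(1)}$. Hence \eqref{ward} gives
\beq\label{witness}
\big|\bra T_1(\bar f)\Omega,\psi\ket\big|\ge e^{-\alpha mt-o(t)} .
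\eeq

\emph{Step 3: localization in energy.} Let $0\le\chi\le1$ be smooth, equal to $1$ on $[t(m-\ep),t(m+\ep)]$, supported within distance $1$ of this interval, and with derivative bounded in $t$. Then
\[
\|(1-\chi(K))\psi\|^2\le e^{-2\alpha t(m+\ep)}+Z(4\alpha)\,e^{2\alpha t(m-\ep)} .
\]
By Proposition \ref{propo01}, $t^{-1}\log Z(4\alpha)\to-4\alpha m+O(\alpha^2)$. If $\alpha$ is small enough compared with $\ep$, the right-hand side is therefore at most $2e^{-2\alpha t(m+\ep/2)}$ for large $t$. Also $\|T_1(\bar f)\Omega\|\le Ct^3$ by \eqref{Tbound}. So \eqref{witness} remains true with $\psi$ replaced by $\chi(K)\psi$.

Next cut off the Fourier transform of the Gaussian smoothly. This replaces $f$ by a Schwartz function $f^\flat$ that is a superposition of waves $e^{-iks}$ with $|k-\omega_t|\le\ep t$. The norm $\|f-f^\flat\|_*$ decays faster than any exponential in $t$, so we may also replace $f$ by $f^\flat$ in \eqref{witness}.

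Write $\chi(E)e^{-\alpha E}=\int g(\lambda)e^{i\lambda E}d\lambda$. Bounding $\|g\|_{L^1}$ by the $H^1$ norm of the left-hand side gives $\|g\|_{L^1}\le Ct\,e^{-\alpha t(m-\ep)}$. By \eqref{cov}, extended to Schwartz functions through \eqref{Tbound},
\[
\bra T_1(\overline{f^\flat})\Omega,\chi(K)\psi\ket=\bra\Omega,\Xi\ket,\qquad\Xi:=\int g(\lambda)\,e^{i\lambda K}\,T_1\big(f^\flat(\cdot+\lambda)\big)\Omega\,d\lambda .
\]
The norm $\|\cdot\|_*$ is translation invariant, so $\|\Xi\|\le Ct^4e^{-\alpha t(m-\ep)}$.

The bounded function $\lambda\mapsto T_1(f^\flat(\cdot+\lambda))\Omega$ has Fourier spectrum in $-\omega_t+[-\ep t,\ep t]$. If a vector $\xi$ has compact $K$-spectrum $\Sigma$, the function $\bra\xi,e^{i\lambda K}T_1(f^\flat(\cdot+\lambda))\Omega\ket$ therefore has spectrum in $\Sigma-\omega_t+[-\ep t,\ep t]$. Its integral against $g$ vanishes when this set misses the support of $\chi$. Thus the $K$-spectrum of $\Xi$ lies in ${\rm supp}\,\chi+\omega_t+[-\ep t,\ep t]$. For large $t$ this is contained in the interval $|E/t-m-q|<4\ep$. By the Cauchy--Schwarz inequality,
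\[
e^{-\alpha mt-o(t)}\le|\bra\Omega,\Xi\ket|\le\PP\big(|K/t-m-q|<4\ep\big)^{1/2}\;Ct^4e^{-\alpha t(m-\ep)} .
\]
The probability is thus at least $e^{-2\alpha\ep t-o(t)}$. It does not depend on $\alpha$, which may be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoB}]
The map $\phi_t$ is a translation on a half-line. It is not a translation on all of $\R$, since $\beta$ is not periodic. So it is not real-analytic, $a_t=0$, and Theorem \ref{theoA}(1) gives the first claim.

Since $F(0)=F(1)=0$ and $F'(1)=-F'(0)=\Db\,J$, we have
\[
I(j)=\sup_{0\le\alpha\le1}\big(-\alpha\Db\,j-F(\alpha)\big).
\]
This function is continuous and non-increasing. By strict convexity of $F$, it is smaller than $I_{\rm BD}$ for $|j|>J$. Chernoff's bound and Theorem \ref{theoA}(2) give $\PP(\cE_t/t\le j)\le e^{-tI(j)+o(t)}$. This proves the upper bound for closed sets that are bounded above. For the other closed sets $\inf I=0$ and there is nothing to prove.

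For the lower bound it suffices, by continuity of $I$, to treat small neighbourhoods of points $j\ne\pm J$. The case $|j|<J$ is Theorem \ref{theoA}(3). Let $j>J$. After a translation of the origin, one of the two chiralities satisfies the hypothesis of Proposition \ref{propoflat}, which we apply with $q=\Db(j-J)$. The other chirality is independent of it, and by \eqref{meanvar} its variable $K/t$ converges in probability to its own $m$. The two values of $m$ add up to $\Db\,J$. So every neighbourhood of $j$ has probability $e^{-o(t)}$. For $j<-J$, apply this to $-j$ and use \eqref{fluct}, which supplies the factor $e^{-t\Db|j|}$.
\end{proof}

\section{Conclusion and discussion}

The function \eqref{BDformula} describes exponentially rare energy transfers for every kink as long as the current stays between $-J$ and $J$. Outside this window the shape of the contact matters. A kink that is constant on a half-line gives linear and flat branches, while the analytic kinks \eqref{logistic} give the Bernard--Doyon rate on the whole line. In all cases the central charge enters the rate only as a prefactor, and does not affect the threshold $a_t$.

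Three questions are not settled here. For a kink with $a_*<a_{\max}$ that is not constant on a half-line, we prove no lower bound outside the window of Theorem \ref{theoA}(3). When $a_t>0$, we do not decide whether $\cZ_t$ is finite at the two endpoints of its domain. Finally, we have not treated the joint transfer of energy and charge considered in \cite{BD2}. With smooth profiles the two measured observables no longer commute, so a joint law would first require a choice of measurement protocol.

\appendix

\section{Tools from complex analysis}

\noindent{\bf (A1) Beltrami equation} \cite{AIM}. If $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism ${\bf W}$ of $\C$ that fixes $0$ and $1$ and satisfies $\bar\partial{\bf W}=\mu\,\partial{\bf W}$. It has the following properties.
\begin{itemize}
\item If $\mu$ depends holomorphically on a parameter, so does ${\bf W}(\zeta)$ (Ahlfors--Bers).
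\item If $\mu_n\to\mu$ almost everywhere and $\sup_n\|\mu_n\|_\infty<1$, then ${\bf W}_n\to{\bf W}$ locally uniformly.
\item Where $\mu$ is smooth, ${\bf W}$ is a smooth local diffeomorphism.
\item For $|\zeta|\ge1$ we have $C^{-1}|\zeta|^{1/k}\le|{\bf W}(\zeta)|\le C|\zeta|^k$, with $C$ and $k$ depending only on $\|\mu\|_\infty$.
\end{itemize}
Straight lines are removable for quasiconformal homeomorphisms.

\medskip
\noindent{\bf (A2) Univalent functions} \cite{Duren}. If $W$ is univalent in the disc of radius $d$ about $z$, then $|\{W,z\}|\le6/d^2$ (Kraus). If $W$ is also holomorphic and omits $0$, then $|W'(z)|\le4|W(z)|/d$ (Koebe). Conversely, a locally univalent meromorphic function whose Schwarzian is bounded by $2/d^2$ on a disc of radius $d$ is univalent there (Nehari). A holomorphic function with $\re W'>0$ on a convex domain is univalent. We also use Koebe's distortion theorem and Carath\'eodory's kernel theorem.

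\medskip
\noindent{\bf (A3) Boundary values.} Let $S$ be holomorphic for $-d\le\im y<0$ and continuous up to $\R$, with $|S(y-ir)|\le C/r^2$. For $f\in C_c^\infty(\R)$,
\[
\bra S,f\ket=\int S(y-id)\Big(f-idf'-\frac{d^2}2f''\Big)(y)\,dy+\frac i2\int_0^d r^2\int S(y-ir)f'''(y)\,dy\,dr .
\]
To see this, replace $d$ by $r$ in the first integral and differentiate in $r$. The right-hand side is bounded by a multiple of $\|f\|_*$, and it defines the pairing whenever $\|f\|_*<\infty$.

\medskip
\noindent{\bf (A4) Laplace transforms.} Let $P$ be a probability measure on $\R$, and let $V$ be a thin rectangular neighbourhood of $[0,A]$. Suppose that a function is holomorphic on $V\cap\{\re\alpha>0\}$, continuous up to the imaginary axis, and equal there to $\int e^{-\alpha x}dP$. Then this integral converges on $[0,A]$ and equals the given function. The same holds with the signs reversed.

Indeed, the integral over $x\ge0$ is holomorphic for $\re\alpha>0$, and the integral over $x<0$ is holomorphic for $\re\alpha<0$. By Morera's theorem the latter continues holomorphically to $V$. By Landau's theorem \cite[Chapter II]{Widder}, a finite abscissa of convergence of the Laplace transform of a positive measure is a singular point, so it cannot lie in $[0,A]$.

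\medskip
\noindent{\bf (A5) The logarithmic integral} \cite{Koosis}. If $g\in L^1(\R)$ is non-zero and supported in a half-line, then $\int(1+\omega^2)^{-1}\log|\hat g(\omega)|\,d\omega>-\infty$.

\end{document}
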